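\documentclass{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\BFF}{\mathrm{BFF}}
\newcommand{\SPT}{\mathrm{SPT}}
\newcommand{\STG}{\mathrm{STG}}
\newcommand{\SAFE}{\mathrm{SAFE}_2}
\newcommand{\WSAFE}{\mathrm{WSAFE}_2}
\newcommand{\AP}{\mathrm{AP}_2}
\newcommand{\TERM}{\mathrm{TERM}_2}
\newcommand{\FOR}{\mathrm{FOR}}
\newcommand{\RK}{\mathrm{RK}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\cut}{{\upharpoonright}}
\newcommand{\ty}{\vdash^{\alpha}_{\beta}}
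\newcommand{\tup}[1]{\langle #1\rangle}

\title{Declassification at Second Order:\\ Termination and the Optimal Nesting of Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hainry, Kapron, Marion, and P\'echoux proved that the basic feasible functionals ($\BFF$) are those computed by second-order imperative programs that are safe for a declassification policy, aperiodic, and terminating. We strengthen this theorem in two ways. First, termination follows from the other two hypotheses, and the break statements that guard truncated oracle answers are not needed for soundness. Second, we determine how deeply procedure calls must be nested through closures. A functional whose running time is a second-order polynomial of depth $d$ is computed with $d+2$ nested calls, or $d+1$ without the guards, and both numbers are optimal for every $d$. In particular, no fixed nesting captures $\BFF$. It also follows that every such functional is a composition of $d+2$ strongly polynomial-time functionals, and that $d+1$ factors do not always suffice.
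\end{abstract}

\section{Introduction}

\subsubsection*{Motivations.}
Type systems based on noninterference bound the running time of a program by separating the data that control loops from the data that may grow~\cite{M11}. Hainry, Kapron, Marion, and P\'echoux~\cite{HKMP24} relaxed this separation with a declassification construct. In exchange they require \emph{aperiodicity}: a loop never returns to a state that it has already tested. Their main result concerns a language in which procedures take oracles as parameters, and in which closures calling other procedures can be passed as oracles. It says that safe, aperiodic, and terminating programs capture second-order polynomial time.

\begin{theorem}[\cite{HKMP24}]\label{thm:old}
$\sem{\SAFE\cap\AP\cap\TERM}=\BFF$.
\end{theorem}

Two matters are left unsettled. The first is the list of hypotheses. The first-order theorem of~\cite{HKMP24} needs no termination assumption, but Theorem~\ref{thm:old} assumes termination on all oracles. Safety also requires a break statement before each assignment of an oracle answer in a loop.

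The second is the role of closures. Completeness comes from a characterization of $\BFF$ by arbitrary simply typed lambda-terms~\cite{KS18}, which gives no control over the shape of the program. One would like a normal form with a fixed nesting of calls or, failing that, the exact nesting that a given running time requires.

\subsubsection*{Contributions.}
We settle both matters for the language and the typing rules of~\cite{HKMP24}. The \emph{rank} of a program is the depth to which its calls are nested through closures. The results are collected in Theorem~\ref{thm:main}.
\begin{itemize}
\item \emph{Fewer hypotheses.} Safe aperiodic programs terminate, so $\sem{\SAFE\cap\AP}=\BFF$. The equality holds for a larger class of \emph{weakly safe} programs, which may omit the break statements. It also holds when aperiodicity is replaced by a syntactic condition on loops.
\item \emph{A normal form.} A functional with a running time of depth $d$ is computed by a safe program consisting of a chain of $d+2$ procedures, and by a weakly safe chain of $d+1$ procedures (Theorem~\ref{thm:complete}).
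\item \emph{A matching lower bound.} For every $d$, neither number can be lowered, whatever the shape of the program (Theorem~\ref{thm:lower}). The proof is unconditional. For $d\ge1$, the numbers are the same in the two usual cost models for oracle queries (Theorem~\ref{thm:length}).
\item \emph{A characterization of each rank} of weakly safe programs by oracle machines.
\end{itemize}
We also show that second-order aperiodicity is $\Pi^0_1$-complete (Theorem~\ref{thm:ap}); in~\cite{HKMP24} it is shown to be $\Pi^0_1$-hard and in $\Pi^1_1$. Removing termination is the easier part of this work. The main new arguments are the two bounds on the rank.

\subsubsection*{Application to strong polynomial time.}
Theorem~\ref{thm:old} rests on the class $\SPT$ of strongly polynomial-time functionals, introduced by Kawamura and Steinberg~\cite{KaS17}. Kapron and Steinberg~\cite{KS18} proved that its lambda-closure at type two is $\BFF$. We show that composition alone suffices, that the optimal number of factors at depth $d$ is $d+2$, and that the hierarchy $\SPT\subsetneq\SPT^2\subsetneq\SPT^3\subsetneq\cdots$ is strict (Corollary~\ref{cor:spt}).

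\subsubsection*{Related work.}
The tiered language of~\cite{HKMP20} captures $\BFF$ after an external lambda-closure. In~\cite{HKMP22} closures are made part of the language, and a size-change criterion yields a characterization decidable in polynomial time. Our syntactic criterion is therefore not the first tractable one. Neither paper bounds the nesting of closures. The loop languages of~\cite{CK89,IRK01} bound oracle outputs by other means, and our lower bound is not a statement about them.

The closest results on the number of factors are in~\cite{KS18}: $\SPT\neq\BFF$, and limited recursion needs exactly two $\SPT$ factors (see also Remark~\ref{rem:ks}). We know of no earlier proof that the number of factors is unbounded.

Several ingredients are borrowed. The analysis of loops by the set of values that their variables can reach is that of~\cite{M11,HKMP24}. Storing a short query in place of its long answer, and doubling an estimate of the size of the oracle, go back to Kapron and Cook~\cite{KC96}; the first device is also used in~\cite{KS18,KS19}. Majorants of second-order polynomials appear in~\cite{KaS17} and padded truncation in~\cite{HKMP20}. The lower bound is a form of pointer chasing, a standard source of round hierarchies~\cite{PS84}.

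\section{The Declassification Policy at Second Order}
This section recalls the setting of~\cite{HKMP24}, and adds the notions of weak safety and rank.

\subsection{Type-2 Programming Language}
\subsubsection*{Syntax.}
Lower-case variables hold words and upper-case variables denote oracles. Expressions, statements, procedures, terms, closures, and programs are given by
\[
\begin{array}{rcl}
e&::=&x\mid \kw{op}(\bar e)\mid\kw{declass}(e,e)\mid X(\bar e)\\
s&::=&\kw{skip}\mid x:=e\mid s;s\mid\kw{if}(e)\{s\}\kw{else}\{s\}\mid\kw{while}(e)\{s\}\mid\kw{break}(e)\\
\pi&::=&\kw{p}(\bar X,\bar x)\{\kw{var}\ \bar y;\ s\ \kw{return}\ x\}\\
t&::=&x\mid\kw{call}\ \kw{p}(\bar c,\bar t)\\
c&::=&X\mid\lambda\bar x.t\\
\kw{P}&::=&\kw{box}[\bar X,\bar x]\ \kw{in}\ \kw{declare}\ \bar\pi\ \kw{in}\ t.
\end{array}
\]
The boxed variables are the inputs. Programs and procedures are closed, arities match, and all bound variables are distinct.

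\subsubsection*{Semantics.}
Values are words over a finite alphabet $\Sigma\supseteq\{0,1,\#\}$. We write $\epsilon$ for the empty word and $w\cut n$ for the prefix of $w$ of length $\min(n,|w|)$. If $e_i$ has value $w_i$, then $\kw{declass}(e_1,e_2)$ has value $1^{\min(|w_1|,|w_2|)}$ and $\kw{truncate}(e_1,e_2)$ has value $w_1\cut|w_2|$. A test holds when its value is $1$. If $e$ holds, $\kw{break}(e)$ leaves the innermost loop, or the procedure when there is no enclosing loop.

A call evaluates its word arguments, sets the local variables to $\epsilon$, and runs the body. An oracle call evaluates the corresponding closure and leaves the store of the caller unchanged. A boxed variable used as a closure denotes the input function. We write $\sem{\kw P}$ for the partial functional computed by $\kw P$, and $\TERM$ for the set of programs for which it is total.

\subsubsection*{Operators.}
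Operators denote polynomial-time functions. An operator is \emph{neutral} if it is a predicate or always returns a subword of one of its operands. Otherwise it is \emph{positive} if its result exceeds its longest operand in length by at most a constant, and \emph{polynomial} in the remaining case.

As in~\cite{HKMP24}, the operators include comparisons, the positive length operator $|\cdot|$, $\kw{truncate}$, and the polynomial pairing operator $\kw{cons}$, for which $\kw{cons}(\epsilon,w)=\#w$. They also include the operations needed to simulate a Turing machine: constants, tests for emptiness and on the first letter, adding a letter, and deleting the first letter ($\kw{tail}$).

\subsection{Type System and Safe Programs}
Levels belong to $\mathbb N\cup\{\infty\}$. Each procedure has an environment $\Gamma$ giving the levels of its variables. Figure~\ref{fig:rules} gives the rules. The finite indices $\alpha$ and $\beta$ record the levels of the innermost and outermost enclosing loops.

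\begin{figure}[t]
\hrulefill
\begin{gather*}
\frac{}{\ty x:\Gamma(x)}\qquad
\frac{\ty\bar e:\bar\tau\quad \bar\tau\to\tau\in\Delta(\kw{op})(\alpha,\beta)}{\ty\kw{op}(\bar e):\tau}\qquad
\frac{\ty\bar e:\bar\tau}{\ty X(\bar e):\infty}\\[1ex]
\frac{\ty e_1:\tau_1\quad\ty e_2:\beta\quad\tau_1\le\tau\le\beta}{\ty\kw{declass}(e_1,e_2):\tau}\qquad
\frac{\ty e:\tau\quad\tau<\infty\quad(\beta=0\text{ or }\Gamma(x)\le\tau)}{\ty x:=e:\Gamma(x)}\\[1ex]
\frac{}{\ty\kw{skip}:0}\qquad
\frac{\ty s:\tau\quad\tau\le\tau'}{\ty s:\tau'}\qquad
\frac{\ty s_1:\tau\quad\ty s_2:\tau}{\ty s_1;s_2:\tau}\qquad
\frac{\ty e:\tau\quad\ty s_1:\tau\quad\ty s_0:\tau}{\ty\kw{if}(e)\{s_1\}\kw{else}\{s_0\}:\tau}\\[1ex]
\frac{\vdash^\tau_\tau e:\tau\quad\vdash^\tau_\tau s:\tau\quad1\le\tau<\infty}{\vdash^0_0\kw{while}(e)\{s\}:\tau}\qquad
\frac{\vdash^\tau_\beta e:\tau\quad\vdash^\tau_\beta s:\tau\quad1\le\tau\le\beta}{\ty\kw{while}(e)\{s\}:\tau}\\[1ex]
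\frac{\ty e:\tau\quad\alpha\le\tau}{\ty\kw{break}(e):\alpha}\qquad
\frac{\ty\bar e:\bar\tau\quad\Gamma(x_i)>\beta\text{ for all }i}{\ty\kw{break}(|X(\bar e)|>|X(\bar x)|):\alpha}
\end{gather*}
\hrulefill
\caption{The typing rules of~\cite{HKMP24} for procedure bodies}\label{fig:rules}
\end{figure}

The operator environment $\Delta$ is \emph{safe} if $\Delta(\kw{truncate})(\alpha,\beta)$ consists of the types $\infty\to\tau_2\to\tau$ with $\tau_2\ge\beta$ and $\tau<\alpha$, and if every type $\bar\tau\to\tau\in\Delta(\kw{op})(\alpha,\beta)$ of another operator satisfies the following.
\begin{itemize}
\item If $\kw{op}$ is neutral or positive, then $\tau\le\tau_i<\infty$ for all $i$.
\item If $\kw{op}$ is positive, then moreover $\tau<\alpha$ or $\tau=0$.
\item If $\kw{op}$ is polynomial, then $\beta=0$.
\end{itemize}
Outside loops, $x:=X(y)$ abbreviates the typable statement $x:=\kw{tail}(\kw{cons}(\epsilon,X(y)))$.

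\begin{definition}[Safety]
A \emph{check} for the call $X(\bar e)$ is a statement $\kw{break}(|X(\bar e)|>|X(\bar x)|)$, and $X(\bar x)$ is its \emph{reference call}. A program is \emph{guarded} if
\begin{enumerate}
\item oracle calls are not nested, and occur only in assignments and checks;
\item each assignment in a loop is immediately preceded by checks for its oracle calls.
\end{enumerate}
It is \emph{weakly guarded} if it satisfies~1, and satisfies~2 for those calls that are the second operand of a $\kw{truncate}$. The set $\SAFE$ (resp.\ $\WSAFE$) consists of the guarded (resp.\ weakly guarded) programs whose procedure bodies are typable with a safe $\Delta$.
\end{definition}

Thus $\SAFE\subseteq\WSAFE$. A weakly safe program may execute $\kw{v}:=\kw{truncate}(X(\kw y),\kw b)$ in a loop with no check.

\subsection{Aperiodicity and Rank}
Let $U(e)$ be the set of variables that have an occurrence in $e$ outside all first operands of $\kw{declass}$.

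\begin{definition}[Aperiodicity]
A run is \emph{periodic} if the evaluation of some loop $\kw{while}(e)\{s\}$ from a store $\mu$ strictly contains an evaluation of the same loop from a store that agrees with $\mu$ on $U(e)$. The set $\AP$ consists of the programs with no periodic run.
\end{definition}

A \emph{for-program} is one in which each procedure has at most one call site and each loop has the form $\kw{while}(\kw c\ne\epsilon)\{s;\ \kw c:=\kw{tail}(\kw c)\}$, with $\kw c$ not assigned in $s$. In such a program no procedure is re-entered and counters get shorter. So the set $\FOR$ of for-programs is contained in $\AP$.

\begin{definition}[Rank]
Variables have rank $0$, $\rk(\lambda\bar x.t)=\rk(t)$, and
\[
\rk(\kw{call}\ \kw p(\bar c,\bar t))=\max\bigl(1+\max\nolimits_i\rk(c_i),\ \max\nolimits_j\rk(t_j)\bigr),
\]
where an empty maximum is $0$. The set $\RK_k$ consists of the programs whose term has rank at most $k$. A \emph{chain} of length $k$ is a program with term $t_k(x)$, where $t_1(y)=\kw{call}\ \kw p_1(X,y)$ and $t_{i+1}(y)=\kw{call}\ \kw p_{i+1}(\lambda y_i.t_i(y_i),y)$.
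\end{definition}

A chain of length $k$ has rank $k$. Passing the result of one call to another as a word does not increase the rank.

\section{Characterizing BFF Rank by Rank}

\subsection{Oracle Machines}
\subsubsection*{Depth and strong polynomial time.}
Second-order polynomials $P(l,n)$ are built from $n$ and constants by sums, products, and application of $l$. The \emph{depth} is the maximal nesting of $l$. Put $|f|(n)=\max_{|y|\le n}|f(y)|$. Let $\BFF_d$ be the class of functionals $F(f,x)$ computed by an oracle Turing machine in time $P(|f|,|x|)$ with $P$ of depth at most $d$. Then $\BFF=\bigcup_d\BFF_d$~\cite{KC96}. As in~\cite{KS18}, a query takes one step and overwrites the answer tape.

Several words are coded by a tuple of linear length, and several oracles by their \emph{sum} $\tup{i,\bar y}\mapsto f_i(\bar y)$. Bounds on the rank are stated for one oracle and one word. Composition is defined by $(F\circ G)(f,x)=F(\lambda y.G(f,y),x)$. For a class $\mathcal C$, we write $\mathcal C^k$ for the compositions of $k$ members of $\mathcal C$, and $\mathcal C^0$ contains only the identity $(f,x)\mapsto f(x)$. Ordinary polynomials $p$ have coefficients in $\mathbb N$ and are chosen with $p(m)\ge m$.

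A \emph{length revision} is an oracle answer longer than all earlier ones. A functional is in $\SPT$ if it is computed by a machine which, on all oracles and inputs, has a bounded number of length revisions and runs in time polynomial in the greatest length of its input and answers. That time bound then holds at each moment, with respect to the answers seen so far~\cite{KS18}. We use two facts from~\cite{KaS17}: $\SPT\subseteq\BFF$, and $\BFF$ is closed under composition.

\subsubsection*{Staged machines.}
A procedure reads a bounded number of answers in full and may look at prefixes of many others. The following machines do the same.

\begin{definition}
Consider a machine with two query instructions, \emph{major} and \emph{minor}. Its \emph{budget} at a given moment is the greatest length of its input and of the answers to its major queries so far. The machine is \emph{staged} if there are a constant $r$ and a polynomial $p$ such that, on all oracles and inputs, it asks at most $r$ major queries, and the number of steps taken so far never exceeds $p(\text{budget})$.

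A \emph{blind} machine is defined in the same way, except that a minor query receives only the symbol $\bot$ when the answer is longer than the budget. The corresponding classes of functionals are $\STG$ and $\STG^\bot$.
\end{definition}

\begin{lemma}\label{lem:compare}
$\SPT\subseteq\STG^\bot\subseteq\STG$, and $\STG^k\subseteq\SPT^{k+1}\subseteq\BFF$ for all $k\ge1$.
\end{lemma}

\subsection{Properties of Safe and Aperiodic Programs}
\subsubsection*{Completeness and soundness.}
To simulate a running time of depth $d$, a program has to estimate $d$ nested values of $|f|$. We give each estimate to one machine, which improves it until the simulation succeeds. The proofs of Lemma~\ref{lem:compare} and of the next theorem are in Appendix~\ref{app:complete}.

\begin{theorem}[Completeness]\label{thm:complete}
For $d\ge0$, $\BFF_d\subseteq\STG^{d+1}$. For $k\ge1$, every functional in $\STG^k$ is computed by a chain of length $k$ in $\WSAFE\cap\FOR$, and every functional in $\SPT^k$ by a chain of length $k$ in $\SAFE\cap\FOR$.
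\end{theorem}

A procedure of an aperiodic program need not terminate on arbitrary oracles. In Appendix~\ref{app:sound} we therefore stop each procedure as soon as it repeats a state. The resulting procedures are total, and in an aperiodic program they are never stopped.

\begin{theorem}[Soundness]\label{thm:sound}
Let $k\ge1$ and $\kw P\in\WSAFE\cap\AP\cap\RK_k$. Then $\kw P$ terminates and $\sem{\kw P}\in\STG^k$. If $\kw P\in\SAFE$, then $\sem{\kw P}\in\STG^{k-1}\circ\STG^\bot$.
\end{theorem}

\subsubsection*{Optimality.}
The hard functionals are nested versions of the bounded iterator associated with the recursor of~\cite{CU93} (see~\cite{KS19}). Put
\begin{gather*}
I(g,u,x)=(\lambda y.\,g(y)\cut|x|)^{|u|}(x),\\
H_0(f,u,x)=I(f,u,x),\qquad H_{d+1}(f,u,x)=I(\lambda y.H_d(f,u,f(y)),u,x).
\end{gather*}

\begin{theorem}[Lower bound]\label{thm:lower}
For every $d\ge0$, $H_d\in\BFF_d$ and $H_d\notin\STG^d\circ\STG^\bot$.
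\end{theorem}

The proof is in Appendix~\ref{app:lower}. Its oracle is a list of random keys, arranged along a tree, with rapidly growing answers. A machine that crosses a subtree cannot afford to hold the keys used below each child, so it has to delegate some child entirely to the next machine. After $d$ delegations no machine is left to take over.

\subsubsection*{The characterization.}
\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item $\WSAFE\cap\AP\subseteq\TERM$, and
\[
\sem{\SAFE\cap\FOR}=\sem{\SAFE\cap\AP}=\sem{\WSAFE\cap\AP}=\BFF.
\]
\item For every $k\ge1$, $\sem{\WSAFE\cap\AP\cap\RK_k}=\STG^k$.
\item For every $d\ge0$, the least $k$ with $\BFF_d\subseteq\sem{\SAFE\cap\AP\cap\RK_k}$ is $d+2$. With $\WSAFE$ in place of $\SAFE$, it is $d+1$. Both values are attained by chains in $\FOR$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item~2 combines Theorems~\ref{thm:complete} and~\ref{thm:sound}. We have $\BFF_d\subseteq\STG^{d+1}\subseteq\SPT^{d+2}$, so Theorem~\ref{thm:complete} gives the upper bounds of item~3. By Theorem~\ref{thm:sound}, safe aperiodic programs of rank at most $d+1$ compute functionals in $\STG^d\circ\STG^\bot$. So do weakly safe aperiodic programs of rank at most $d$, since $\STG^\bot$ contains the identity. None of them computes $H_d$, which gives the lower bounds.

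Item~1 follows from these upper bounds, Theorem~\ref{thm:sound}, and Lemma~\ref{lem:compare}. For completeness with several arguments, add two for-procedures. One builds the input tuple. The other evaluates the sum of the oracles by decoding its argument and making one oracle call outside loops.
\end{proof}

Aperiodicity cannot be dropped in turn, since safe terminating loops can run for exponential time~\cite{HKMP24}.

\begin{corollary}\label{cor:spt}
For every $d\ge0$, $\BFF_d\subseteq\SPT^{d+2}$ and $\BFF_d\not\subseteq\SPT^{d+1}$. Hence $\BFF=\bigcup_k\SPT^k$, and $\SPT^k\subsetneq\SPT^{k+1}$ for all $k\ge1$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:compare} and Theorem~\ref{thm:complete}, $\BFF_d\subseteq\SPT^{d+2}$ and $\SPT^{d+1}\subseteq\STG^d\circ\STG^\bot$. Apply Theorem~\ref{thm:lower}.
\end{proof}

In~\cite{KaS17,KS18}, answers no longer than the input are not counted as revisions. The larger class so defined is still contained in $\STG^\bot$, so the corollary holds with either convention.

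\subsubsection*{The length-cost model.}
In~\cite{KC96} a query costs the length of its answer. A time bound in that model is also a bound in ours, so the upper bounds remain valid. The lower bounds do too.

\begin{theorem}\label{thm:length}
For every $d\ge1$, some functional $G_d\notin\STG^d\circ\STG^\bot$ has a running time of depth $d$ in the length-cost model.
\end{theorem}

\begin{remark}\label{rem:ks}
The functional $G_1$ of Appendix~\ref{app:lower} belongs to the class $\mathrm{MPT}$ of~\cite{KS18}: its running time is polynomial in the lengths of its input and answers, and no query is longer than the first. That paper states that two $\SPT$ factors suffice for every member of $\mathrm{MPT}$. When each factor must satisfy its bounds on all oracles, as here, Theorem~\ref{thm:length} shows that $G_1$ needs three. We do not use that statement. The lambda-closure theorem of~\cite{KS18} is unaffected, since Corollary~\ref{cor:spt} also places $\BFF$ in the lambda-closure of $\SPT$.
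\end{remark}

\subsubsection*{Complexity of aperiodicity.}
Membership in $\FOR$ is syntactic, so the polynomial-time type inference of~\cite{HKMP24} makes the first equality of Theorem~\ref{thm:main} a tractable criterion. Full aperiodicity is exactly as hard as at first order (Appendix~\ref{app:ap}).

\begin{theorem}\label{thm:ap}
Membership in $\AP$ is $\Pi^0_1$-complete, and remains $\Pi^0_1$-hard for safe programs.
\end{theorem}

\section{Conclusion and Future Work}
Safety and aperiodicity characterize $\BFF$ without a termination hypothesis. Within this characterization, each nested application of the oracle size in a running time costs one nested call in the worst case, and the break checks cost one more. A characterization with bounded nesting therefore needs a different policy, one that lets a loop read in full unboundedly many answers of increasing length. We have not determined the exact nesting needed in the language of~\cite{HKMP22}, which bounds queries instead of answers.

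\begin{thebibliography}{99}
\bibitem{CK89} S.~A. Cook and B.~M. Kapron. Characterizations of the basic feasible functionals of finite type. In \emph{FOCS}, 1989.
\bibitem{CU93} S.~A. Cook and A.~Urquhart. Functional interpretations of feasibly constructive arithmetic. \emph{Ann. Pure Appl. Logic} 63, 1993.
\bibitem{HKMP20} E.~Hainry, B.~M. Kapron, J.-Y. Marion, and R.~P\'echoux. A tier-based typed programming language characterizing feasible functionals. In \emph{LICS}, 2020.
\bibitem{HKMP22} E.~Hainry, B.~M. Kapron, J.-Y. Marion, and R.~P\'echoux. Complete and tractable machine-independent characterizations of second-order polytime. \emph{Log. Methods Comput. Sci.} 21(1), 2025. arXiv:2208.14739.
\bibitem{HKMP24} E.~Hainry, B.~M. Kapron, J.-Y. Marion, and R.~P\'echoux. Declassification policy for program complexity analysis. arXiv:2401.14957, 2024.
\bibitem{IRK01} R.~J. Irwin, J.~S. Royer, and B.~M. Kapron. On characterizations of the basic feasible functionals, Part~I. \emph{J. Funct. Program.} 11(1), 2001.
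\bibitem{KC96} B.~M. Kapron and S.~A. Cook. A new characterization of type-2 feasibility. \emph{SIAM J. Comput.} 25(1), 1996.
\bibitem{KS18} B.~M. Kapron and F.~Steinberg. Type-two polynomial-time and restricted lookahead. In \emph{LICS}, 2018; \emph{Theoret. Comput. Sci.}, 2020. arXiv:1801.07485.
\bibitem{KS19} B.~M. Kapron and F.~Steinberg. Type-two iteration with bounded query revision. arXiv:1908.04923, 2019.
\bibitem{KaS17} A.~Kawamura and F.~Steinberg. Polynomial running times for polynomial-time oracle machines. In \emph{FSCD}, 2017. arXiv:1704.01405.
\bibitem{M11} J.-Y. Marion. A type system for complexity flow analysis. In \emph{LICS}, 2011.
\bibitem{PS84} C.~H. Papadimitriou and M.~Sipser. Communication complexity. \emph{J. Comput. System Sci.} 28, 1984.
\end{thebibliography}

\appendix

\section{Proof of Completeness}\label{app:complete}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
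To simulate an $\SPT$ machine blindly, ask each query as a minor one, and repeat it as a major one if the reply is $\bot$. Each repetition is a length revision, under either convention, and the budget is the greatest length of the input and answers so far. A staged machine simulates a blind one of budget $m$ by reading $m+1$ symbols of each minor answer.

Define $T(f,0y)=f(y)$ and, for $n\ge1$, $T(f,1^n0y)=(f(y)\cut n)10^i$, where $i$ makes the length equal to $n+1$. On other words $T$ returns $\epsilon$. Then $T\in\SPT$. Also $T\circ F\in\SPT$ for $F\in\SPT$, since it requires only one run of the machine for $F$.

Given a staged machine, replace a major query $y$ by $0y$, and a minor query $y$ asked with budget $m$ by $1^{p(m)+1}0y$. The answer tape is overwritten before the budget can change, so the truncation goes unnoticed. The new machine sees answers of at most $2r+1$ different lengths. Thus $\STG\subseteq\SPT\circ T$, and $\STG^k\subseteq\SPT^k\circ T\subseteq\SPT^{k+1}$.
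\end{proof}

\subsubsection*{From running times to staged machines.}
Let $M$ compute $F$ in time $P$ of depth at most $d$. Choose a polynomial $p$ such that $p(m)\ge Q(\lambda n.m,m)$ for every subterm $Q$ of $P$. Given $x$ and numbers $m_0,\dots,m_{d-1}$, put
\[
b_0=p(|x|),\qquad b_{j+1}=p(b_j+m_j).
\]
Call $y$ a \emph{$j$-witness} if $|y|\le b_j$ and $|f(y)|>m_j$.

\begin{lemma}\label{lem:witness}
Within $b_d$ steps, the run of $M$ on $(f,x)$ halts or queries a $j$-witness for some $j<d$.
\end{lemma}
\begin{proof}
Suppose it queries no witness in these steps. Let $f'$ agree with $f$ on the words queried in them and be $\epsilon$ elsewhere. Then $|f'|(b_j)\le m_j$ for all $j<d$. By induction on $j$, every subterm of $P$ of depth at most $j$ has value at most $b_j$ at $(|f'|,|x|)$. So $M$ halts on $(f',x)$ within $b_d$ steps, and its run on $(f,x)$ is the same.
\end{proof}

\begin{lemma}\label{lem:depth}
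$\BFF_d\subseteq\STG^{d+1}$.
\end{lemma}
\begin{proof}
We build staged machines $N_d,\dots,N_0$. The oracle of $N_d$ is $f$, and the oracle of $N_i$ is the function computed by $N_{i+1}$. For $i\ge1$, the machine $N_i$ answers a specially tagged request for $f(y)$ by forwarding it as one major query. Thus every machine can obtain values of $f$.

On input $\tup{x,y_0,\dots,y_{i-1}}$, the machine $N_i$ obtains each $f(y_j)$ by a major query, sets $m_j=2|f(y_j)|$, and computes $b_0,\dots,b_i$ in unary. It must return a \emph{report}: either $\tup{\kw{done},F(f,x)}$, or $\tup{j,y}$ with $j<i$ and $y$ a $j$-witness. A report of $N_0$ is necessarily of the first kind, and $N_0$ outputs its second component.

The machine $N_d$ simulates $M$ for $b_d$ steps using minor queries. It recognizes a $j$-witness by reading $m_j+1$ symbols of the answer. By Lemma~\ref{lem:witness} it finds a report.

For $i<d$, the machine $N_i$ sets $y_i=\epsilon$ and works in rounds. In a round it asks the minor query $\tup{x,y_0,\dots,y_i}$. Reading $O(b_i+1)$ symbols tells it whether the answer has the form $\tup{i,y}$ with $|y|\le b_i$. If so, it replaces $y_i$ by $y$. If not, it repeats the query as a major one, takes the answer as its report, and stops. The machine performs up to $|\Sigma|(b_i+1)+1$ rounds. It then obtains $f(y_i)$ by a major query and performs up to as many further rounds as this word has letters. If it has still not stopped, it returns $\epsilon$. On any oracle this takes at most $i+2$ major queries and time polynomial in the current budget, so $N_i$ is staged.

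With the intended oracle, an answer taken as a report is a valid one. Each replacement of $y_i$ takes $|f(y_i)|$ to at least $2|f(y_i)|+1$. After the first series of rounds we therefore have $|f(y_i)|\ge|\Sigma|^{b_i+1}$, which exceeds the number of words of length at most $b_i$. The successive values of $y_i$ are distinct words of length at most $b_i$. So $N_i$ stops with a report before the second series is exhausted.
\end{proof}

\subsubsection*{From machines to procedures.}
\begin{lemma}\label{lem:sim}
Every functional in $\SPT$ is computed by one guarded typable procedure whose loops are those of a for-program. The same holds for $\STG$ with a weakly guarded procedure.
\end{lemma}
\begin{proof}
Let $M$ have time polynomial $p$ and at most $r$ length revisions, or at most $r$ major queries. Store its state and tapes in variables of level $0$. The query tape, which we take to be write-only and erased after each query, is held in $\kw q$. Give $\kw{ref}$ level $2$, give $\kw b$ and the loop counters level $1$, and give $\kw v$ and $\kw y$ level $0$. The procedure sets up the initial configuration, sets $\kw b:=\kw x$, runs $r+1$ copies of the following block, and returns the output tape.
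\[
\begin{array}{l}
\kw{ref}:=\kw q;\quad\kw v:=X(\kw{ref});\quad\kw b:=1^{p(|\kw b|+|\kw v|)+1};\quad\kw c:=\kw b;\\
\kw{while}(\kw c\neq\epsilon)\{\\
\qquad\kw{if}(M\text{ is in a query state})\{\kw y:=\kw q\}\kw{else}\{\kw y:=\kw{ref}\};\\
\qquad\kw{break}(|X(\kw y)|>|X(\kw{ref})|);\qquad\text{(omitted for a staged machine)}\\
\qquad\kw v:=\kw{truncate}(X(\kw y),\kw b);\\
\qquad\mathit{step};\quad\kw c:=\kw{tail}(\kw c)\\
\}
\end{array}
\]
The statement $\mathit{step}$ performs one transition of $M$, using $\kw v$ as the answer to a query. It does nothing if $M$ has halted, or if $M$ is staged and is about to ask a major query with $\kw q\ne\kw{ref}$. It consists of conditionals and of neutral and positive operators, all at level $0$.

The new value of $\kw b$ is computed monomial by monomial. Nested loops of level $1$, counting on level-$1$ copies of $\kw b$ and $\kw v$, append letters to a variable of level $0$. This variable is then copied to $\kw b$ outside loops. The displayed loop is typed with $\alpha=\beta=1$, and $\kw{truncate}$ with $\infty\to1\to0$. The check is typable because $\Gamma(\kw{ref})=2$.

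In each block $|\kw b|>p(m)$, where $m$ is the greatest length of the input and of the values $X(\kw{ref})$ read so far.

In the $\SPT$ case, the answers passed to $M$ are no longer than $X(\kw{ref})$, so they are not cut. The block cannot perform $|\kw b|$ transitions, so it ends with $M$ halted or with a break. At a break, the pending answer is longer than all earlier ones. It is a length revision, and the next block delivers it.

In the staged case, the budget is at most $m$. Major answers are therefore not cut, and the cutting of minor answers goes unnoticed. The block ends with $M$ halted or waiting at a major query, which the next block answers. In both cases $r+1$ blocks suffice.
\end{proof}

A chain computes the composition of its procedures, so Lemmas~\ref{lem:depth} and~\ref{lem:sim} prove Theorem~\ref{thm:complete}.

\section{Proof of Soundness}\label{app:sound}
The \emph{monitored} semantics records, during each execution of a loop $\kw{while}(e)\{s\}$, the values of $U(e)$ at each evaluation of the guard. If a tuple of values recurs, the current procedure stops and returns $\epsilon$.

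Fix a procedure of a weakly safe program, with arbitrary total oracles, and an outermost loop $W$ in it. Constants and polynomials below depend only on the procedure. The rules have three immediate consequences.
\begin{itemize}
\item The index $\beta\ge1$ is constant inside $W$, so $W$ contains no polynomial operator.
\item The level of a statement is at least that of each substatement. So a loop has level at most that of every enclosing loop, and at most $\beta$. Variables of level greater than $\beta$ are not assigned in $W$.
\item Inside $W$, an oracle call occurs only in a check or as an operand of $\kw{truncate}$. Checks are typed by the last rule of Figure~\ref{fig:rules}, so each reference call has a constant value during $W$.
\end{itemize}

For a store $\mu$ of the procedure, let $\|\mu\|_\tau$ be the maximum of $1$ and of the lengths $|\mu(x)|$ with $\Gamma(x)\ge\tau$. Let $\Span_\tau(\mu)$ consist of the subwords of these $\mu(x)$, the word $0$, and the words $1^n$ with $n\le\|\mu\|_\tau$. This set is closed under subwords. It has $O(\|\mu\|_\tau^2)$ elements, all of length at most $\|\mu\|_\tau$.

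\begin{lemma}\label{lem:span}
Let $e$ be an expression in $W$, other than an oracle call, with innermost index $\alpha\le\tau$ and level at least $\tau$. Its value in a store $\mu$ belongs to $\Span_\tau(\mu)$, and the variables of $U(e)$ have level at least $\tau$.
\end{lemma}
\begin{proof}
We use induction on $e$. The case of a variable is clear. Positive operators and $\kw{truncate}$ have result level below $\alpha$, so they cannot be at the head of $e$. A neutral operator returns $0$, $1$, or a subword of an operand, and its operands have finite levels at least $\tau$. If $e=\kw{declass}(e_1,e_2)$, then $e_2$ has level $\beta\ge\tau$, and the value of $e$ is a unary word no longer than the value of $e_2$.
\end{proof}

\begin{lemma}\label{lem:iter}
An assignment in $W$ with innermost index $\alpha\le\tau$ enlarges neither $\Span_\tau(\mu)$ nor $\|\mu\|_\tau$. A monitored loop of level $\tau$ entered with store $\mu$ makes a number of iterations polynomial in $\|\mu\|_\tau$.
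\end{lemma}
\begin{proof}
If the assigned variable has level at least $\tau$, so does the assigned expression, and Lemma~\ref{lem:span} applies. This proves the first claim, which covers every assignment in a loop of level $\tau$. If the guard is $e$, the variables of $U(e)$ thus stay in $\Span_\tau(\mu)$. The monitor allows at most $|\Span_\tau(\mu)|^{|U(e)|}$ iterations.
\end{proof}

\begin{lemma}\label{lem:poly}
Consider a finite initial part of a monitored execution of $W$. Let $B\ge1$ bound the lengths of the words in the initial store and of the answers to the reference calls made in this part. The number of statements executed and the lengths of all stored words are polynomial in $B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:iter}, $\|\mu\|_\beta\le B$ throughout. The second operand of a $\kw{declass}$ or a $\kw{truncate}$ has level at least $\beta$. If it is not an oracle call, its value has length at most $B$ by Lemma~\ref{lem:span}. If it is one, its check has just been passed, and the same bound holds. So these two constructs return words of length at most $B$. By induction on expressions, there is then a constant $C$ such that every expression of level at least $j$, other than an oracle call, has a value of length at most $\max(B,\|\mu\|_j)+C$.

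Let $S_j$ be the greatest value of $\max(B,\|\mu\|_j)$ in the part considered, so that $S_\beta=B$. Let $j<\beta$. Assignments with $\alpha\le j$ do not increase $\|\mu\|_j$. Every other assignment increases $\max(B,\|\mu\|_j)$ by at most $C$, and all its enclosing loops have level at least $j+1$. By Lemma~\ref{lem:iter}, it is executed a number of times polynomial in $S_{j+1}$. Hence $S_j$ is polynomial in $S_{j+1}$, and so $S_0$ is polynomial in $B$. Lemma~\ref{lem:iter} now bounds the number of statements executed.
\end{proof}

\begin{lemma}\label{lem:proc}
A monitored procedure of a weakly safe program is total and is computed by a staged machine. If it is guarded, then each minor answer either is no longer than an earlier major answer of the same oracle, or serves only to detect that it is longer than such an answer.
\end{lemma}
\begin{proof}
The machine interprets the procedure and the monitor. It uses a major query for each oracle call outside loops, and for the first evaluation of each reference call inside a loop, whose answer it stores. The number of these queries is bounded by the size of the procedure. In a check it evaluates the reference call first.

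All other queries are minor. Each is the left side of a check or an operand of $\kw{truncate}$, so reading $B+1$ symbols of the answer is enough. Lemma~\ref{lem:poly} bounds the work in each outermost loop, at each moment, by a polynomial in the size of its initial store and the budget. There is a bounded number of outermost loops, and of polynomial-time operations outside them. So the time is always polynomial in the budget. As the budget changes a bounded number of times, the machine halts.

In a guarded procedure, an oracle call in an assignment inside a loop is reached only after its check has been passed. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Regard the free word variables of a closure as extra arguments. We show by induction on $k\ge1$ that, under the monitored semantics, the sum of finitely many closures of rank at most $k$ is in $\STG^k$ as a functional of the input oracles. In the guarded case we show that it is in $\STG^{k-1}\circ\STG^\bot$.

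Each closure is an input oracle, or its body is a finite tree of calls linked through their word arguments. The closures passed to these calls have rank at most $k-1$. Let $g$ be the sum of the passed closures and the input oracles. A machine with oracle $g$ evaluates an input oracle by one major query. It evaluates a tree of calls by running the machines of Lemma~\ref{lem:proc} in turn, adding the values of the free variables to their queries. There is a bounded number of calls, and each intermediate result has length polynomial in the budget. So this machine is staged.

If $k>1$, apply the induction hypothesis to $g$. If $k=1$, the passed closures are input oracles or projections. The machine evaluates projections itself and queries the input oracles directly. In the guarded case it can be made blind: by the last claim of Lemma~\ref{lem:proc}, the reply $\bot$ can arise only in a check, where it means that the break is taken.

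Thus all monitored runs of $\kw P$ are finite and compute a functional in the stated class. Up to the first intervention of the monitor, a monitored run coincides with the ordinary run. Such an intervention would make the ordinary run periodic. Since $\kw P\in\AP$, there is none, and the two semantics agree.
\end{proof}

\section{Proof of the Lower Bounds}\label{app:lower}
Let $n$ bound $|u|+|x|$. Computing $H_0$ requires reading at most $n$ symbols of each of at most $n$ answers, so $H_0\in\BFF_0$. Computing $H_{d+1}$ takes at most $n$ evaluations of $H_d$ on inputs of length $O(n+|f|(n))$, which adds one to the depth. Hence $H_d\in\BFF_d$.

Suppose that $H_d=M_d\circ\dots\circ M_0$, with $M_0$ blind and the other machines staged. Let $r$ and $p$ be bounds valid for all of them. In any computation, the budget of a machine takes at most $r+1$ values.

A \emph{$0$-run} is a computation of $M_0$ with oracle $f$. An \emph{$h$-run} is a computation of $M_h$ in which each query is answered by carrying out the $(h-1)$-run on that query. A run \emph{asks} $y$ when $M_0$ queries $y$, and \emph{receives} $f(y)$ when the reply is not $\bot$.

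\begin{lemma}\label{lem:growth}
There is a polynomial $q$ with the following property, for all $f$ and all $h\le d$. Suppose that, in an initial part of an $h$-run, the input and the values of $f$ at all words asked have length at most $m$. Then this part has at most $q(m)$ steps in total, and the budget of $M_h$ in it is at most $q(m)$.
\end{lemma}
\begin{proof}
For $h=0$ take $p$. Let $q_0$ work for $h-1$. While $M_h$ has budget $a$, its queries have length at most $p(a)$. Each subrun then takes at most $q_0(m+p(a))$ steps, and its output is no longer than that. The budget starts at no more than $m$ and changes at most $r$ times. So it is polynomial in $m$, and so are the number and the cost of the subruns.
\end{proof}

\subsubsection*{The oracles.}
Put $w=r+3$ and $u=1^w$. Take the complete $w$-ary tree of height $d+1$, with leaves at height $0$, and number its nodes $0,\dots,K$ in preorder. Write $v^*$ for the last node of the subtree of $v$. Thus the first child of an internal node $v$ is $v+1$, the next sibling of a node $c$ is $c^*+1$, and $0^*=K$. For a large integer $n$, put
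\[
\ell_0=n,\qquad s_j=p(q(\ell_{j-1})),\qquad\ell_j=s_j^2\qquad(1\le j\le K).
\]
The number $K$ is constant, so $\ell_K$ is polynomial in $n$.

Each node $j\ge1$ has a binary \emph{key} $z_j$ of length $\ell_v$, where $v$ is the parent of $j$. The first $\kappa=\lceil\log_2(K+1)\rceil$ bits of $z_j$ spell $j$, so the keys are distinct. The other bits of $z_1$ are zero, and those of $z_2,\dots,z_K$ are independent and uniformly random. With $z_{K+1}=\epsilon$, define
\[
f(z_j)=z_{j+1}\,0^{\ell_j-|z_{j+1}|}\quad(1\le j\le K),\qquad f(y)=\epsilon\text{ for all other }y.
\]
Then $|f(z_j)|=\ell_j$, and $f(z_j)=z_{j+1}$ when $j$ is internal.

\begin{lemma}\label{lem:value}
If $v$ has height $h+1$, then $H_h(f,u,z_{v+1})=f(z_{v^*})\cut\ell_v$. This remains true if $f(z_K)$ is changed to $1^{\ell_K}$.
\end{lemma}
\begin{proof}
The iteration starts at the key of the first child of $v$, which has length $\ell_v$. One step from the key of a child $c$ gives $f(z_{c^*})\cut\ell_v$. For $h=0$ this holds because $c^*=c$. For $h>0$ it follows by induction, since $f(z_c)=z_{c+1}$ and $\ell_c\ge\ell_v$. The word obtained is the key of the next sibling of $c$, if there is one. For the last child, $c^*=v^*$.
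\end{proof}

Let $A_0=\{\tup{u,z_1}\}$. For an internal node $v\ne0$, let $A_v$ be the set of words of length at most $s_v=\sqrt{\ell_v}$. For large $n$, every $a\in A_v$ satisfies $|a|\le\ell_v^2$.

\begin{lemma}\label{lem:order}
For large $n$ the keys can be chosen so that the following holds for every node $v$ of height $h+1$, every $a\in A_v$, and every $j$ with $v+2\le j\le v^*$. The $h$-run on $a$ does not ask $z_j$ before it has received $f(z_{j-1})$.
\end{lemma}
\begin{proof}
Fix $v$, $a$, $j$, and all keys except $z_j$. Obtain $f'$ from $f$ by setting $f'(z_{j-1})=0^{\ell_{j-1}}$ and $f'(z_j)=\epsilon$. Then $f'$ does not depend on $z_j$. The runs with $f$ and $f'$ agree until $z_j$ is asked or the value at $z_{j-1}$ is received, because a reply $\bot$ depends only on the length of that value.

If the property fails, $z_j$ is therefore among the at most $q(\ell_K^2)$ words asked by the run with $f'$. As $|z_j|\ge\ell_v$, this has probability at most $q(\ell_K^2)\,2^{\kappa-\ell_v}$. Summing over $v$, $j$, and $a$, the probability of a failure is at most
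\[
(K+1)^2\,q(\ell_K^2)\,2^\kappa\,\max_{\ell\ge n}|\Sigma|^{\sqrt\ell+1}2^{-\ell}.
\]
This tends to $0$, since the factors before the maximum are polynomial in $n$.
\end{proof}

Fix such keys. A run \emph{reaches} $j$ if it asks $z_j$ at a moment when it has not yet asked any key of index at least $j$.

\begin{lemma}\label{lem:reach}
If $v$ has height $h+1$ and $a\in A_v$, the $h$-run on $a$ does not reach $v^*$.
\end{lemma}
\begin{proof}
We use induction on $h$. Suppose that the run reaches $v^*$, and cut it at that query. No key of index above $v^*$ has been asked. By Lemma~\ref{lem:order}, the keys $z_{v+1},\dots,z_{v^*}$ have all been asked, for the first time in this order, and $f(z_{j-1})$ has been received before $z_j$ is first asked ($v+2\le j\le v^*$). Also $|a|\le\ell_v^2\le\ell_{v+1}$.

Let $h=0$, and let $c$ be a child of $v$ other than the last. Consider the first reception of $f(z_c)$. Since $M_0$ is blind, its budget is then at least $\ell_c$. No later key has been asked, so the budget is also at most $\ell_c$. The budget thus takes $w-1=r+2$ different values, which is impossible.

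Let $h>0$, and let $c$ be any child of $v$. The first query $z_{c^*}$ occurs inside the $(h-1)$-run on some query $b$ of $M_h$, and this subrun reaches $c^*$. By induction $b\notin A_c$. Let $m$ be the budget of $M_h$ when it issues $b$. Then
\[
p(m)\ge|b|>s_c=p(q(\ell_{c-1})),
\]
so $m>q(\ell_{c-1})$. On the other hand, no key of index above $c^*$ has been asked yet, so Lemma~\ref{lem:growth} gives $m\le q(\ell_{c^*})$. The intervals $(q(\ell_{c-1}),q(\ell_{c^*})]$ of the $w$ children are disjoint. The budget of $M_h$ thus takes at least $w>r+1$ values, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:value}, $H_d(f,u,z_1)=0^n$, and this value becomes $1^n$ when $f(z_K)$ is changed to $1^{\ell_K}$. So the $d$-run on $\tup{u,z_1}$ asks $z_K$. As $K$ is the greatest index, the run reaches $K=0^*$. This contradicts Lemma~\ref{lem:reach}.
\end{proof}

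\begin{proof}[Proof of Theorem~\ref{thm:length}]
Put $y_0=x$ and $y_{i+1}=f(y_i)\cut|x|$. Let $G_1(f,u,x)=y_{i+1}$ for the least $i$ with $|f(y_i)|\le|x|+i$. This $i$ is at most $|f|(|x|)$, so $G_1$ has depth $1$ in the length-cost model. Define
\[
G_{d+1}(f,u,x)=I(\lambda y.G_d(f,u,f(y)),u,x).
\]
As before, each step adds one to the depth.

Suppose that $G_d=M_d\circ\dots\circ M_0$ as above. We now use a tree of height $d$. Nodes of height at least $2$ have $w$ children. A node $v$ of height $1$ has $L_v=q_1(\ell_v)+2$ leaves, where the polynomial $q_1$, depending only on $p$ and $r$, is fixed below. For these leaves put $\ell_{v+i}=\ell_v+\min(i,L_v-1)$. The lengths at internal nodes, the keys, $f$, and the sets $A_v$ are defined as before.

The number of internal nodes is constant, so $K$ and $\ell_K$ are polynomial in $n$. Started at $z_{v+1}$ with $v$ of height $1$, the iteration defining $G_1$ stops exactly at the last leaf of $v$. So the proof of Lemma~\ref{lem:value} gives $G_h(f,u,z_{v+1})=f(z_{v^*})\cut\ell_v$ for $v$ of height $h\ge1$. The proof of Lemma~\ref{lem:order} applies unchanged to $h$-runs and nodes of height $h$. So does the inductive step of Lemma~\ref{lem:reach}, for $h\ge2$. It remains to show that a $1$-run on $a\in A_v$, with $v$ of height $1$, does not reach $v^*$.

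Suppose that it does, and cut it there. At each moment, let $R$ be the maximum of $\ell_v$ and the lengths of the values of $f$ received so far. By Lemma~\ref{lem:order}, the value of $f$ at any word being asked has length at most $R+1$. During a $0$-run on $b$, the budget is at most $\max(|b|,R)$. So a minor query cannot increase $\max(|b|,R)$, and a major query increases it by at most $1$.

After $t$ steps of $M_1$ we therefore have $R\le\ell_v+(r+1)t$, and the answers given to $M_1$ have length at most $p(\ell_v+(r+1)t)$. While $M_1$ has budget $m$, we have $t\le p(m)+1$. This budget starts at no more than $\ell_v^2$ and changes at most $r$ times. Hence $R\le q_1(\ell_v)$ throughout, for a polynomial $q_1$ depending only on $p$ and $r$. The word $f(z_{v^*-1})$ has length $\ell_v+L_v-1>q_1(\ell_v)$, so it is not received. By Lemma~\ref{lem:order}, $z_{v^*}$ is not asked, a contradiction.

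The argument ends as in the proof of Theorem~\ref{thm:lower}.
\end{proof}

\section{Aperiodicity}\label{app:ap}
\begin{proof}[Proof of Theorem~\ref{thm:ap}]
If a run is periodic, this is visible after finitely many steps of its evaluation. These steps consult finitely many values of the input oracles, so we may replace the oracles by functions equal to $\epsilon$ almost everywhere. Such inputs can be enumerated, and the runs on them can be simulated. The complement of $\AP$ is thus computably enumerable.

For hardness, take a Turing machine $M$. As in Lemma~\ref{lem:sim}, a safe counter loop simulates $|\kw x|$ steps of $M$ on the empty input. After it, set a variable $\kw h$ of level $1$ to $1$ if $M$ has halted and to $0$ otherwise, and execute $\kw{while}(\kw h)\{\kw{skip}\}$. This program is safe, and it is aperiodic if and only if $M$ never halts.
\end{proof}

\end{document}
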